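\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\title{Global convergence to a single cluster for chemotaxis with discontinuous advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study a one-dimensional parabolic-elliptic chemotaxis system whose drift is the sign of the gradient of a degradable signal. Its stationary clusters were known to be stable under small single-peak perturbations. We prove, for all values of the parameters, that every weak solution with sufficiently fast decaying initial data converges to one cluster. Neither the size of the data nor the number of peaks is restricted. For transverse data with one peak, we also prove uniqueness and find the optimal rate of convergence.
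\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{eqModel}
\rho_t=\rho_{xx}-\chi(\rho\sign S_x)_x,\qquad -S_{xx}+\alpha S=\rho,\qquad x\in\R,\ t>0,
\end{equation}
where $\chi,\alpha>0$. Here $\rho$ is the density of bacteria and $S$ is the concentration of an attractant that they secrete. The discontinuous drift models a sharp response to the signal~\cite{Sar}. The system has the stationary solutions $\mathrm{const}\cdot e^{-\chi|x-a|}$, $a\in\R$, which describe the clusters observed in~\cite{Mittal}.

Calvez and Hoffmann~\cite{CH} proved that this family is locally stable. They assume that a sufficiently regular solution is given, that the initial signal has a single critical point, and that the perturbation is small in a weighted $H^1$ norm. They obtain every exponential rate below a number that lies between $\chi^2/8$ and $\chi^2/4$, and they do not address existence or uniqueness. Global convergence is known for $\alpha=0$ and smoother responses, when the system reduces to a scalar conservation law~\cite{CH,PVW}. A modification of the limit problem $\alpha\to\infty$ is studied in~\cite{GIZ}. For $\alpha>0$, the behavior of large solutions has, to our knowledge, remained open. In particular, it was not known whether several clusters can persist or oscillate.

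We show that they cannot: every weak solution converges to one cluster, provided that the initial density has suitable exponential decay. The main tool is an explicit Lyapunov functional of the form $\int L(x,S,S_x)\,dx$. Such functionals are classical for scalar parabolic equations~\cite{Zel}, but that theory does not apply here, since the evolution of $S$ is nonlocal. Our argument does not count the critical points of $S$, and it allows them to fill sets of positive measure.

The second tool is a combination of $\rho$, $S$, and $|S_x|$ that satisfies a linear parabolic equation near an isolated peak. It yields the convergence of the position of the cluster and, for solutions with one peak, the optimal rate $\chi^2/4$. We also prove uniqueness for transverse data. That proof uses the estimate of Gurevich and Tikhomirov~\cite{GT} for the distance between two transverse free boundaries.

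Section~\ref{secSetting} contains the definitions and the statements. Convergence is proved in Sec.~\ref{secConv}, uniqueness in Sec.~\ref{secUniq}, and the rate in Sec.~\ref{secRate}. Appendix~\ref{secOpt} shows that the rate cannot be improved.

\section{Setting of the problem}\label{secSetting}

\subsection{Solutions}

We replace $x$ by $\chi x$ and $t$ by $\chi^2t$, and multiply $\rho$ and $S$ by positive constants. This reduces~\eqref{eqModel} to the case of unit mass, with $\chi$ replaced by $1$ and $\alpha$ by $k^2$, where $k=\sqrt\alpha/\chi$. Set
$$
K(x)=\frac{e^{-k|x|}}{2k},\qquad G_t(x)=\frac{e^{-x^2/(4t)}}{\sqrt{4\pi t}},\qquad S=K*\rho,\qquad p=S_x.
$$
The clusters are $\bar\rho_a(x)=\frac12e^{-|x-a|}$, and we write $\bar S_a=K*\bar\rho_a$. The norm in $L_r(\R)$ is denoted by $\|\cdot\|_r$, and $r_+=\max(r,0)$. Positive constants $c$ and $C$ may depend on $k$ and on the solution.

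\begin{definition}
Let $\rho_0$ be a probability density. A function $\rho\in C([0,\infty);L_1(\R))$ is called a {\em solution} if there is a measurable function $\sigma(x,t)$ such that $|\sigma|\le1$, $\sigma=\sign p$ wherever $p\ne0$, and
\begin{equation}\label{eqMild}
\rho(t)=G_t*\rho_0-\int_0^tG'_{t-s}*(\sigma\rho)(s)\,ds.
\end{equation}
\end{definition}

Thus $\rho_t=\rho_{xx}-(\sigma\rho)_x$, and any convention for $\sign0$ is admitted. We use the following facts on the linear equation~\eqref{eqMild} with an arbitrary measurable $|\sigma|\le1$. Their constants do not depend on $\sigma$.

The equation has a unique solution, which is a probability density for each $t$. By Aronson's theorem~\cite{Aronson}, for each $T$ there is $M\ge1$ such that
\begin{equation}\label{eqAronson}
M^{-1}G_{t/M}*\rho_0\le\rho(t)\le MG_{Mt}*\rho_0,\qquad 0<t\le T.
\end{equation}
Standard estimates for the heat equation then show that, for each $t_0>0$, the function $\rho$ is bounded for $t\ge t_0$, that $\rho_x\in L_2(\R\times(t_0,T))$, and that
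\begin{equation}\label{eqHolder}
|\rho(x,t)-\rho(x',t')|\le C\big(|x-x'|+|t-t'|^{1/2}\big)^{3/4},\qquad t,t'\ge t_0.
\end{equation}
If $\rho_0$ is bounded, then so is $\rho$, and $\|\rho(t)-G_t*\rho_0\|_\infty\le C\sqrt t$.

\begin{remark}
A solution exists for every $\rho_0$. Indeed, the problem with $\sigma=\tanh(p/\eps)$ is solvable by the contraction principle in $L_1$. By \eqref{eqMild}--\eqref{eqHolder}, its solutions are precompact in $C([0,T];L_1)$ for every $T$. Along a subsequence, $p$ converges locally uniformly and $\sigma$ converges weakly-$*$, and the limit is a solution.
\end{remark}

\subsection{Auxiliary functions}

Put $\rho^\pm=\frac12(1\pm\sigma)\rho$ and
\begin{align*}
A&=\int_x^\infty e^{-k(z-x)}\rho\,dz=kS+p,& A^+&=\int_x^\infty e^{-k(z-x)}\rho^+\,dz,\\
B&=\int_{-\infty}^x e^{-k(x-z)}\rho\,dz=kS-p,& B^-&=\int_{-\infty}^x e^{-k(x-z)}\rho^-\,dz.
\end{align*}
Then $|p|\le kS\le1/2$ and
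$$
A_x=kA-\rho,\qquad B_x=\rho-kB,\qquad p_x=k^2S-\rho.
$$
The function $Q=K*(\sigma\rho)$ satisfies $kQ=A^+-B^--p$ and $Q_x=A^++B^--kS$. Convolving the equation for $\rho$ with $K$, we obtain
\begin{equation}\label{eqS}
S_t=S_{xx}+kS-A^+-B^-,\qquad p_t=p_{xx}+\sigma\rho-k^2Q.
\end{equation}
In particular, $S_t$ is bounded for $t\ge t_0$, and $p_t,p_{xx}\in L_2(\R\times(t_0,T))$.

We measure the deviation from a cluster by means of
\begin{equation}\label{eqV}
W=\min(A,B)=kS-|p|,\qquad V=\rho-(k+1)W=-S_{xx}-kS+(k+1)|S_x|.
\end{equation}
For $\rho=\bar\rho_a$, one has $V=0$ and $\bar S_a(a)=1/(2k(k+1))$. Finally, we set $h(t)=\max_xS(x,t)$.

\subsection{Main results}

\begin{condition}\label{condTail}
The probability density $\rho_0$ satisfies $\int e^{\beta|x|}\rho_0\,dx<\infty$ for some $\beta>\lambda$, where $\lambda=k/(k+1)$.
\end{condition}

In the original variables, the threshold $\lambda$ equals $\chi\sqrt\alpha/(\chi+\sqrt\alpha)$. The condition holds for all compactly supported data. It also holds for all data bounded by a multiple of a cluster.

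\begin{theorem}\label{tConv}
Let $k>0$, and let Condition~\ref{condTail} hold. Then for every solution there is $a\in\R$ such that
$$
\|\rho(t)-\bar\rho_a\|_1+\|\rho(t)-\bar\rho_a\|_\infty\to0\qquad\text{as }t\to\infty.
$$
\end{theorem}

\begin{definition}
A bounded continuous probability density $\rho_0$ is {\em transverse} if all critical points of $S_0=K*\rho_0$ are nondegenerate and $|S_0'|\ge\delta S_0$ outside a bounded set for some $\delta>0$.
\end{definition}

\begin{theorem}\label{tUniq}
Let $\rho_0$ be transverse. Then all solutions coincide on some interval $[0,T]$, $T>0$. If $S_0$ has only one critical point, then the solution is unique on $[0,\infty)$, and for each $t$ it is transverse and $S(\cdot,t)$ has only one critical point.
\end{theorem}

\begin{theorem}\label{tRate}
Let Condition~\ref{condTail} hold, and put $\mu=\min(\beta,1/2)$. Assume that $S(\cdot,t)$ has only one critical point $X(t)$ for all large $t$. Then, for large $t$,
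$$
\|\rho(t)-\bar\rho_a\|_1+|X(t)-a|\le Ce^{-\mu(1-\mu)t}.
$$
\end{theorem}

For $\beta\ge1/2$, the rate is $1/4$, that is, $\chi^2/4$ in the original variables.

\begin{remark}\label{remUni}
\begin{enumerate}
\item All three theorems apply to any continuous unimodal $\rho_0$ with compact support. Indeed, let $p(X)=0$. If $\rho_0$ is nondecreasing on $(-\infty,X]$, then $k^2S(X)=kB(X)<\rho_0(X)$. Otherwise $\rho_0$ is nonincreasing on $[X,\infty)$, and we use $A$ instead of $B$. Hence $p_x<0$ at every zero of $p$, and there is only one zero. Outside a bounded set, $|p|=kS$.
\item We claim neither global uniqueness nor a rate for general data with several peaks. The local theorem of~\cite{CH} uses a stronger norm than Theorem~\ref{tRate}, and for $k\ge1$ it admits some tails that Condition~\ref{condTail} excludes.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{tConv}}\label{secConv}

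\subsection{The Lyapunov functional}

Define
$$
\Phi(S,p)=\int_0^{p_+}\big[(kS)^k-(kS-r)^k\big]\,dr,\qquad \Theta(t)=\int_\R\Phi(S,p)\,e^{-kx}\,dx.
$$
Since $\min(1,k)u\le1-(1-u)^k\le1$ for $u\in[0,1]$, we have
\begin{equation}\label{eqPhi}
cS^{k-1}p_+^2\le\Phi(S,p)\le(kS)^{k+1}.
\end{equation}

\begin{lemma}\label{lLyap}
The function $\Theta$ is finite and locally absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{eqLyap}
\begin{aligned}
-\dot\Theta={}&k\int_{\{p>0\}}B^{k-1}\big(V^2+B_xB^-\big)e^{-kx}\,dx\\
&+k^2\int_{\{p<0\}}(kS)^{k-1}|p|A^+e^{-kx}\,dx+\int_{\{p=0\}}(kS)^k\rho^+e^{-kx}\,dx.
\end{aligned}
\end{equation}
Moreover, $V^2+B_xB^-\ge\frac34V^2$ on $\{p>0\}$.
\end{lemma}

\begin{proof}
1. Put $Z=kS-p_+$. This function is positive and locally Lipschitz in $x$. It equals $B$ where $p>0$ and $kS$ elsewhere, and $Z_x\ge-kZ$.

Fix $\beta'$ with $\lambda<\beta'<\min(\beta,k)$. By~\eqref{eqAronson}, the functions $\rho$, $S$, $p$, $p_x$, and $S_t$ are $O(e^{-\beta'|x|})$, uniformly on compact time intervals in $(0,\infty)$. Since $|(Z^k)_x|\le(Z^k)_x+2k^2Z^k$, we also have
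$$
\int_x^{x+1}|(Z^k)_z|\,dz\le Ce^{-k\beta'|x|}.
$$
As $(k+1)\beta'>k$, all the integrals below converge absolutely, and the boundary terms at infinity vanish.

2. The function $\Phi$ is of class $C^1$ on $\{|p|<kS\}$, and
$$
\Phi_p=(kS)^k-Z^k,\qquad \Phi_S+k\Phi_p=k^2(kS)^{k-1}p_+.
$$
Therefore $\Phi_S+k\Phi_p-(\Phi_p)_x=\mathbf 1_{\{p>0\}}(B^k)_x$ almost everywhere. We differentiate $\int\Phi e^{-kx}\varphi(x)\,dx$ in time, where $\varphi$ is a cut-off function. We use $p_t=(S_t)_x$, integrate by parts, and let $\varphi\to1$. This gives
\begin{equation}\label{eqL1}
\dot\Theta=\int_{\{p>0\}}(B^k)_xS_t\,e^{-kx}\,dx.
\end{equation}
Since $p_x=kp-B_x$ and $kS=B+p$, the first equation in~\eqref{eqS} reads
\begin{equation}\label{eqL2}
S_t=(k+1)p+B-B_x-B^--A^+.
\end{equation}

3. We transform the contributions of $p$ and $A^+$ to~\eqref{eqL1}. First, $(p_+e^{-kx})_x=-\mathbf 1_{\{p>0\}}B_xe^{-kx}$. Hence
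\begin{equation}\label{eqL3}
\int_{\{p>0\}}(B^k)_x\,p\,e^{-kx}\,dx=\int_\R(Z^k)_x\,p_+e^{-kx}\,dx=\int_{\{p>0\}}B^kB_xe^{-kx}\,dx.
\end{equation}
Second, $(A^+e^{-kx})_x=-\rho^+e^{-kx}$, so that
$$
\int_\R(Z^k)_xA^+e^{-kx}\,dx=\int_\R Z^k\rho^+e^{-kx}\,dx.
$$
On $\{p>0\}$, we have $\rho^+=\rho=B_x+kB$. On $\{p<0\}$, we have $\rho^+=0$. Almost everywhere on $\{p\le0\}$, we have $(Z^k)_x=k^2(kS)^{k-1}p$. Consequently,
\begin{equation}\label{eqL4}
\int_{\{p>0\}}(B^k)_xA^+e^{-kx}\,dx=\int_{\{p>0\}}B^k(B_x+kB)e^{-kx}\,dx+\mathcal R,
\end{equation}
where $\mathcal R$ is the sum of the last two terms in~\eqref{eqLyap}. Substituting \eqref{eqL2}--\eqref{eqL4} into~\eqref{eqL1} yields
$$
\dot\Theta=k\int_{\{p>0\}}B^{k-1}\big(2BB_x-B_x^2-B^2-B_xB^-\big)e^{-kx}\,dx-\mathcal R.
$$
This is~\eqref{eqLyap}, because $V=B_x-B$ on $\{p>0\}$.

4. The last assertion is obvious if $B_x\ge0$. If $B_x<0$, then $0\le B^-\le B$ implies
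$$
-B_xB^-\le|B_x|B\le\tfrac14(|B_x|+B)^2=\tfrac14V^2.\qedhere
$$
\end{proof}

The problem is invariant under $x\mapsto-x$. Hence the mirror image of Lemma~\ref{lLyap} holds for $\Theta^*=\int\Phi(S,-p)e^{kx}\,dx$. Let $\omega$ equal $e^{-kx}$ on $\{p>0\}$, $e^{kx}$ on $\{p<0\}$, and $e^{-k|x|}$ on $\{p=0\}$. Set
\begin{equation}\label{eqD}
D(t)=\int_\R W^{k-1}V^2\omega\,dx+\int_{\{p<0\}}S^{k-1}|p|A^+e^{-kx}\,dx+\int_{\{p>0\}}S^{k-1}pB^-e^{kx}\,dx.
\end{equation}
Almost everywhere on $\{p=0\}$, we have $p_x=0$. There $\rho=kW$ and $V=-W$, and thus
$$
(kS)^k(\rho^+e^{-kx}+\rho^-e^{kx})\ge kW^{k-1}V^2\omega.
$$
Adding the two identities, we obtain $\frac d{dt}(\Theta+\Theta^*)\le-cD$. Therefore,
\begin{equation}\label{eqDint}
\sup_{t\ge1}\big(\Theta(t)+\Theta^*(t)\big)+\int_1^\infty D(t)\,dt<\infty.
\end{equation}

\begin{lemma}\label{lTight}
There are constants $C,h_0,R_0>0$ such that the following hold:
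\begin{enumerate}
\item $S\le Ce^{-\lambda|x|}$ and $\int_{|x|>r}\rho\,dx\le Ce^{-\lambda r}$ for $t\ge1$ and $r>0$;
\item $h(t)\ge h_0$, and the global maximum points of $S(\cdot,t)$ lie in $[-R_0,R_0]$, for $t\ge1$;
\item for each $R$ there is $C_R$ such that $\int_{-R}^RV^2\,dx\le C_RD(t)$ for a.e. $t\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqPhi} and the Cauchy--Schwarz inequality,
$$
S^{(k+1)/2}(x)\le\frac{k+1}2\int_{-\infty}^xS^{(k-1)/2}p_+\,dz\le C\Theta^{1/2}e^{kx/2}.
$$
Thus $S\le Ce^{\lambda x}$. The bound on $\Theta^*$ gives $S\le Ce^{-\lambda x}$. The identity $\int_x^\infty\rho=k^2\int_x^\infty S+p(x)$ and its mirror image complete the proof of assertion~1. Assertion~2 follows from assertion~1, since $\int S\,dx=k^{-2}$.

Next, we apply the lower bound in~\eqref{eqAronson} with initial time $t-1$. By assertion~1, the function $\rho$ is bounded away from zero on each bounded interval, uniformly in $t\ge2$. The same is then true of $W$. Since $W\le1/2$, assertion~3 follows from~\eqref{eqD}.
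\end{proof}

\subsection{Distance to the family of clusters}

The dissipation controls the distance to one cluster, however many critical points $S$ may have.

\begin{lemma}\label{lCoer}
For a.e. $t\ge2$ and every global maximum point $X$ of $S(\cdot,t)$,
$$
\|\rho(t)-\bar\rho_X\|_1\le C\sqrt{D(t)},
$$
where $C$ does not depend on $t$.
\end{lemma}

\begin{proof}
Put $\eps=\sqrt{D(t)}$. The left-hand side is at most $2$, so we may assume that $\eps$ is small. We regard all functions as functions of $y=x-X$. Let $\tilde\rho=\eta\bar\rho_X$, where $\eta=2k(k+1)h$, and mark by a tilde the functions generated by $\tilde\rho$. Then $\tilde S(0)=h$. For $y\ge0$, we have $\tilde A=khe^{-y}$ and $\tilde\rho=(k+1)\tilde A$. Solving $\tilde p_y+k\tilde p=\tilde A_y$, we find
$$
\tilde p=-khE(y),\qquad E(y)=\int_0^ye^{-k(y-z)-z}\,dz.
$$
Note that
\begin{equation}\label{eqE}
E(y)\ge c(e^{-y}+e^{-ky}),\qquad y\ge1.
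\end{equation}

1. By~\eqref{eqV},
$$
S''+kS-(k+1)|S'|=-V,\qquad \tilde S''+k\tilde S-(k+1)|\tilde S'|=0.
$$
The two functions have the same Cauchy data at $y=0$. Assertion~3 of Lemma~\ref{lTight} and Gronwall's inequality give
\begin{equation}\label{eqCore}
\max_{|y|\le1}\big(|S-\tilde S|+|p-\tilde p|\big)+\int_{-1}^1|\rho-\tilde\rho|\,dy\le C\eps.
\end{equation}

2. Put $\psi(y)=e^yA(y)$, and fix a small $\delta\in(0,kh_0/2)$. Let $d\le\infty$ be the largest number such that
$$
p<0\quad\text{and}\quad|\psi-kh|<\delta\qquad\text{on }[1,d).
$$
By~\eqref{eqCore}, $d>1$ if $\eps$ is small.

2.1. On $[1,d)$, we have $|A-\tilde A|\le\delta e^{-y}$. The equation $S_y+kS=A$ and~\eqref{eqCore} then imply $|S-\tilde S|\le C\eps e^{-ky}+\delta E(y)$. Since $p=A-kS$, inequality~\eqref{eqE} gives
$$
|p-\tilde p|\le C(\delta+\eps)E(y),
$$
with $C$ independent of $\delta$. We choose $\delta$ and the upper bound on $\eps$ so small that $p\le\tilde p/2$ on $[1,d)$. It follows that if $d<\infty$, then $p(d)<0$, and hence $|\psi(d)-kh|=\delta$.

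2.2. On $[1,d)$, the function $W=A$ is comparable to $e^{-y}$. The weight $\omega$ is comparable to $e^{ky}$, because $|X|\le R_0$. Hence
$$
\int_1^dV^2e^y\,dy\le C\eps^2.
$$
Also, $\psi'=-e^yV$ on this interval. Together with~\eqref{eqCore}, this yields
\begin{equation}\label{eqPsi}
|\psi(y)-kh|\le C\eps e^{y/2},\qquad 1\le y<d.
\end{equation}
Since $\rho-\tilde\rho=V+(k+1)e^{-y}(\psi-kh)$, we conclude that $\int_1^d|\rho-\tilde\rho|\,dy\le C\eps$.

2.3. Let $d<\infty$. Step~2.1 and~\eqref{eqPsi} show that $e^{-d/2}\le C\eps$. In particular, $\int_d^\infty\tilde\rho\,dy\le C\eps$. Put $\ell=d/(2k)$. By the definition of $A$ and assertion~1 of Lemma~\ref{lTight},
$$
\int_d^\infty\rho\,dy\le e^{k\ell}A(d)+Ce^{-\lambda(d+\ell)}\le Ce^{-d/2}\le C\eps.
$$
Here we used $A(d)\le Ce^{-d}$ and $\lambda\big(1+\frac1{2k}\big)=\frac{2k+1}{2k+2}>\frac12$.

3. The half-line $y<-1$ is symmetric to the one just treated. Thus $\|\rho-\eta\bar\rho_X\|_1\le C\eps$. Both $\rho$ and $\bar\rho_X$ have unit mass, so $|\eta-1|\le C\eps$, and the lemma follows.
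\end{proof}

\subsection{Equations near an isolated peak}

In this subsection, Condition~\ref{condTail} is not needed. Let $J=(-R,R)$, where $0<R\le\infty$. Assume that, on some open time interval, $p(\cdot,t)$ has exactly one zero $X(t)$ in $J$, and that $X(t)$ is a global maximum point of $S(\cdot,t)$. Then $X$ is continuous and $\sigma=\sign(X-x)$ a.e. in $J$. Set
\begin{gather*}
\kappa_+=\int_R^\infty e^{-kz}\rho^+\,dz,\qquad \kappa_-=\int_{-\infty}^{-R}e^{kz}\rho^-\,dz,\qquad H=\kappa_+e^{kx}+\kappa_-e^{-kx},\\
g=k^2he^{-k|x-X|},\qquad q(t)=-p_x(X,t),\qquad v(t)=V(X,t),\\
n(t)=\int_{-\infty}^XS\,dx-\frac1{2k^2},\qquad Y(t)=X-\frac nh.
\end{gather*}
If $R=\infty$, then $H=0$. Observe that $q\ge0$ and
\begin{equation}\label{eqq}
q=v+kh,\qquad \rho(X,t)=v+k(k+1)h,\qquad |n|\le k^{-2}\|\rho-\bar\rho_X\|_1.
\end{equation}
We write $\delta_X$ for the Dirac mass at $X(t)$.

\begin{lemma}\label{lPeak}
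The following equations hold for $x\in J$ in the sense of distributions:
\begin{align}
S_t&=S_{xx}-|p|+g/k-H,\label{eqPS}\\
p_t&=p_{xx}-\sigma p_x+\sigma g-H_x,\label{eqPp}\\
|p|_t&=|p|_{xx}-p_x+g-\sigma H_x-2q\delta_X,\label{eqKato}\\
V_t&=V_{xx}-\sigma V_x-2kv\delta_X+F,\label{eqPV}
\end{align}
where $F=(k+1)(kH-\sigma H_x)$. The function $Y$ is locally Lipschitz and, as long as $h\ge h_0>0$,
\begin{equation}\label{eqY}
|\dot Y|\le C\big(H(X,t)+|n||v|\big)\qquad\text{for a.e. }t.
\end{equation}
\end{lemma}

For $H=0$, Eq.~\eqref{eqPp} is the equation derived in~\cite[Sec.~2]{CH} in the moving frame.

\begin{proof}
1. We have $A(X)=B(X)=kh$. Hence, in $J$,
\begin{align*}
A^+&=A-g/k+\kappa_+e^{kx},&B^-&=\kappa_-e^{-kx}&&\text{for }x\le X,\\
A^+&=\kappa_+e^{kx},&B^-&=B-g/k+\kappa_-e^{-kx}&&\text{for }x\ge X.
\end{align*}
Now~\eqref{eqS} gives~\eqref{eqPS}, and differentiation gives~\eqref{eqPp}. Since $p_t,p_{xx}\in L_2$ locally in time, we have $|p|_t=\sigma p_t$ and $|p|_{xx}=\sigma p_{xx}+2q\delta_X$. This proves~\eqref{eqKato}.

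2. Using $\sigma W_x=k|p|-p_x$, we obtain from \eqref{eqPS} and~\eqref{eqKato} that
$$
W_t=W_{xx}-\sigma W_x+2q\delta_X-kH+\sigma H_x.
$$
On the other hand, $\rho_t=\rho_{xx}-\sigma\rho_x+2\rho(X,t)\delta_X$. By~\eqref{eqq}, $\rho(X,t)-(k+1)q=-kv$, and~\eqref{eqPV} follows.

3. Put $N(x,t)=\int_{-\infty}^xS\,dz$, so that $N_t=p-Q$. The functions $S_t$ and $N_t$ are bounded and continuous in $x$, uniformly in $t$ away from $t=0$. Let $t'$ be close to $t$, and write $X=X(t)$ and $X'=X(t')$.

The increment $h(t')-h(t)$ lies between $S(X,t')-S(X,t)$ and $S(X',t')-S(X',t)$. Hence $h$ is Lipschitz and, by~\eqref{eqPS} and~\eqref{eqq},
$$
\dot h=S_t(X,t)=-v-H(X,t)\qquad\text{for a.e. }t.
$$
For $x$ between $X$ and $X'$, monotonicity of $S(\cdot,t)$ gives
$$
0\le h(t)-S(x,t)\le h(t)-S(X',t)\le C|t'-t|.
$$
Since $X$ is continuous, it follows that
$$
n(t')-n(t)=h(t)(X'-X)+\int_t^{t'}N_t(X(s),s)\,ds+o(|t'-t|),
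$$
locally uniformly in $t$. The term with $X'-X$ cancels in $Y(t')-Y(t)$. Therefore $Y$ is locally Lipschitz, and
$$
\dot Y=-\frac{N_t(X,t)}h+\frac{n\dot h}{h^2}.
$$
Finally, $k|N_t(X,t)|=|A^+-B^-|(X,t)\le H(X,t)$ and $|n|\le1/(2k^2)$. This proves~\eqref{eqY}.
\end{proof}

Locally in time, $V$ belongs to $L_2$ with values in the Sobolev space $W_2^1(\R)$, and the right-hand side of~\eqref{eqPV} belongs to $L_2$ with values in $W_2^{-1}(J)$. We may therefore test~\eqref{eqPV} with $V$ times a bounded Lipschitz weight, which must have compact support in $J$ if $R<\infty$.

\subsection{Completion of the proof}\label{secEnd}

1. By~\eqref{eqDint} and Lemma~\ref{lCoer}, the function $t\mapsto\inf_a\|\rho(t)-\bar\rho_a\|_1$ is square integrable on $(2,\infty)$. It is uniformly continuous by~\eqref{eqHolder} and assertion~1 of Lemma~\ref{lTight}. Hence it tends to zero.

Thus there are points $a(t)$ such that $\rho(t)-\bar\rho_{a(t)}\to0$ in $L_1$. By~\eqref{eqHolder}, the convergence is also uniform. Consequently, $S(t)-\bar S_{a(t)}\to0$ uniformly together with two derivatives.

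2. The only critical point of $\bar S_a$ is a nondegenerate maximum at $a$. Hence all global maximum points of $S(\cdot,t)$ lie within $o(1)$ of $a(t)$. By Lemma~\ref{lTight}, $|a(t)|\le R_0+o(1)$.

Let $J=(-R_0-3,R_0+3)$. It follows that there is $t_1\ge2$ such that, for $t\ge t_1$, the function $p$ has exactly one zero $X(t)$ in $J$. This zero is the global maximum point of $S$, and $X(t)-a(t)\to0$. Moreover,
$$
p\le-c\quad\text{on }[X+1,X+2],\qquad p\ge c\quad\text{on }[X-2,X-1].
$$
On the first interval, $A^+e^{-kx}=\kappa_+$. On the second, $B^-e^{kx}=\kappa_-$. On both, $S$ is bounded away from zero. The last two terms in~\eqref{eqD} therefore show that $\kappa_++\kappa_-\le CD$. Since also $\kappa_\pm\le1$, we obtain
\begin{equation}\label{eqH}
H+F^2\le CD\qquad\text{in }J.
\end{equation}

3. Let $\varphi\in C_0^\infty(J)$ be equal to $1$ on $[-R_0,R_0]$. Testing~\eqref{eqPV} with $\varphi^2V$ gives
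$$
\frac12\frac d{dt}\int\varphi^2V^2\,dx+\int\varphi^2V_x^2\,dx+2kv^2=-\int(2\varphi\varphi'+\sigma\varphi^2)VV_x\,dx+\int\varphi^2FV\,dx.
$$
By Young's inequality, Lemma~\ref{lTight}, and~\eqref{eqH}, the right-hand side is at most $\int\varphi^2V_x^2\,dx+CD$. Hence
\begin{equation}\label{eqv}
\int_{t_1}^\infty v^2\,dt<\infty.
\end{equation}

4. By~\eqref{eqq} and Lemma~\ref{lCoer}, $n^2\le CD$. Now \eqref{eqY} and~\eqref{eqH} give $|\dot Y|\le C(D+v^2)$, which is integrable. Thus $Y(t)$ has a limit $a$. Step~1 and~\eqref{eqq} show that $n(t)\to0$, so $X(t)\to a$ and $a(t)\to a$. Theorem~\ref{tConv} now follows from Step~1.\qed

\section{Proof of Theorem~\ref{tUniq}}\label{secUniq}

We first prove a local statement. The comparison of the free boundaries in its proof follows~\cite[Lemma~3.2]{GT}.

\begin{lemma}\label{lLocal}
Let $\rho_0$ be transverse. Then there is $T>0$ such that, for $t\in[0,T]$, all solutions coincide, $\rho(t)$ is transverse, and $S(\cdot,t)$ has as many critical points as $S_0$.
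\end{lemma}

\begin{proof}
1. Put $p_0=S_0'$, and let $|p_0|\ge\delta S_0$ for $|x|\ge R$. Since $|p_0|\le kS_0$, we have
\begin{equation}\label{eqSlow}
e^{-k|z|}S_0(x)\le S_0(x+z)\le e^{k|z|}S_0(x).
\end{equation}
Let $0<s\le t\le1$. By \eqref{eqAronson} and~\eqref{eqSlow}, $S(s)\le CS_0$. Since $G_{t-s}*G_{Ms}\le Ct^{-1/2}K$, we also have $G_{t-s}*\rho(s)\le Ct^{-1/2}S_0$. As $|Q|\le S$, the second equation in~\eqref{eqS} yields
$$
|p(t)-G_t*p_0|\le C\sqrt t\,S_0.
$$
By~\eqref{eqSlow}, $|G_t*p_0|\ge\delta S_0/2$ for $|x|\ge R+1$ and small $t$. Hence $|p|\ge cS$ in this region.

On $[-R-1,R+1]$, we have $p(t)\to p_0$ in $C^1$ as $t\to0$. All these estimates are uniform with respect to the solution. We can therefore choose $T>0$ and disjoint intervals $I_1,\dots,I_m$ around the zeros of $p_0$ with the following properties. For each solution and each $t\le T$, one has $|p_x|\ge c$ on $I_j$, the function $p$ has one zero $X_j(t)$ in $I_j$, and it has no other zeros.

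2. Let $\rho$ and $\hat\rho$ be two solutions, and put $w(t)=\|\rho(t)-\hat\rho(t)\|_1$. Then
$$
c|X_j-\hat X_j|\le|p(\hat X_j,t)|\le\|p-\hat p\|_\infty\le w/2.
$$
Up to a null set, $\sigma$ and $\hat\sigma$ differ only between $X_j$ and $\hat X_j$. Since $\rho$ is bounded, $\|\sigma\rho-\hat\sigma\hat\rho\|_1\le Cw$. By~\eqref{eqMild},
$$
w(t)\le C\int_0^t\frac{w(s)}{\sqrt{t-s}}\,ds,\qquad t\le T,
$$
and hence $w=0$.
\end{proof}

It was shown in~\cite[Proposition~1.1]{CH} that, for regular solutions, a single peak remains single. We also need to know that it does not degenerate.

\begin{lemma}\label{lNondeg}
Let $S(\cdot,t)$ have only one critical point $X(t)$ for each $t\in[0,T)$, where $0<T<\infty$. Then $S(\cdot,T)$ has only one critical point, and it is nondegenerate.
\end{lemma}

\begin{proof}
Since $\rho\in C([0,T];L_1)$, the function $X$ is bounded and $h\ge c$ on $[0,T)$. Lemma~\ref{lPeak} applies with $J=\R$ and $H=0$, and $g$ is bounded away from zero on bounded sets.

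It suffices to show that $p_x<0$ at every zero of $p(\cdot,T)$. After a translation, assume to the contrary that $p(0,T)=0$ and $p_x(0,T)\ge0$. Put $\xi(s)=X(T-s)$.

1. Suppose that $\xi(s)\ne0$ on some interval $(0,\tau]$, say $\xi>0$. In the rectangle $(-1,0)\times(T-\tau,T)$, we have $p>0$ and $p_t-p_{xx}+p_x\ge c$. Hence $p\ge u$, where $u$ solves $u_t-u_{xx}+u_x=c$ with zero initial and boundary values. Hopf's lemma gives $p_x(0,T)\le u_x(0,T)<0$, a contradiction.

2. Otherwise, $\xi(\tau)=0$ for arbitrarily small $\tau>0$. We consider only such $\tau$. Since $p_x(0,T-\tau)\le0$, we have $p_x(0,T)=0$. Set
$$
\Lambda(\tau)=\int_0^\tau G_s(\xi(s))\,ds.
$$

2.1. We write Duhamel's formula for the second equation in~\eqref{eqS} on $[T-\tau,T]$ and differentiate it at $x=0$:
$$
0=\int\frac x{2\tau}G_\tau(x)p(x,T-\tau)\,dx+\int_0^\tau\big(G_s'*(\sigma\rho-k^2Q)(T-s)\big)(0)\,ds.
$$
The first term is nonpositive, because $xp(x,T-\tau)\le0$. The contribution of $Q$ is $O(\tau)$, because $Q_x$ is bounded. By~\eqref{eqHolder}, replacing $\rho$ by the constant $\rho(0,T)>0$ produces an error $O(\tau^{7/8})$. Finally, $(G_s'*\sigma(T-s))(0)=-2G_s(\xi(s))$. Therefore,
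\begin{equation}\label{eqLambda}
\Lambda(\tau)\le C\tau^{7/8}.
\end{equation}

2.2. Next we apply Duhamel's formula to~\eqref{eqKato}. Since $|p(0,T)|=0$ and $|p|\ge0$, we obtain
$$
\int_0^\tau\big(G_s*(g-p_x)(T-s)\big)(0)\,ds\le2\int_0^\tau q(T-s)G_s(\xi(s))\,ds.
$$
As $p_x(0,T)=0$, inequality~\eqref{eqHolder} gives $|p_x(x,T-s)|\le C(|x|+\sqrt s)^{3/4}$. Hence the left-hand side is at least $c\tau$ for small $\tau$.

If $|\xi(s)|\le s^{1/3}$, then $q(T-s)\le Cs^{1/4}$. If $|\xi(s)|>s^{1/3}$, then $G_s(\xi(s))\le Cs$, while $q$ is bounded. Thus, by~\eqref{eqLambda},
$$
c\tau\le C\tau^{1/4}\Lambda(\tau)+C\tau^2\le C\tau^{9/8}.
$$
This is impossible for small $\tau$.
\end{proof}

We can now complete the proof of Theorem~\ref{tUniq}. Its first assertion is contained in Lemma~\ref{lLocal}. Let $S_0$ have only one critical point, and fix any solution. Let $[0,T)$ be the largest interval on which $\rho(t)$ is transverse and $S(\cdot,t)$ has only one critical point. By Lemma~\ref{lLocal}, $T>0$.

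Suppose that $T<\infty$. By Lemma~\ref{lNondeg}, $S(\cdot,T)$ has only one critical point, and it is nondegenerate. Take $R$ so large that all critical points for $t\le T$ lie in $(-R,R)$ and $|p_0|\ge\delta S_0$ for $|x|\ge R$. Choose $\delta'\in(0,\min(\delta,k)]$ such that $p\ge\delta'S$ at $x=-R$ for $t\le T$. By \eqref{eqPS} and~\eqref{eqPp},
$$
(\partial_t-\partial_x^2+\partial_x)(p-\delta'S)=(1-\delta'/k)g\ge0\qquad\text{for }x<-R.
$$
The maximum principle gives $p\ge\delta'S$ for $x\le-R$ and $t\le T$. The region $x\ge R$ is symmetric. Hence $\rho(T)$ is transverse, and Lemma~\ref{lLocal} contradicts the maximality of $T$.

Thus every solution is transverse for all $t$. Two solutions that coincide on $[0,t)$ coincide at time $t$ by continuity, and on a larger interval by Lemma~\ref{lLocal}. Therefore they coincide for all $t$.\qed

\section{Proof of Theorem~\ref{tRate}}\label{secRate}

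After a translation, we may assume that $a=0$. For large $t$, Lemma~\ref{lPeak} applies with $J=\R$ and $H=F=0$. By Sec.~\ref{secEnd}, there is $t_2$ such that $|X|\le1/2$ and $h\ge h_0$ for $t\ge t_2$. Put $\gamma=\mu(1-\mu)$.

1. We use exponential weights in the manner of Davies~\cite{Davies}. Let $\phi=\mu\min(|x|,L)$ with $L\ge1$, and let $u=e^\phi V$. Test~\eqref{eqPV} with $e^{2\phi}V$. Since $\int\sigma uu_x\,dx=u(X)^2$, we obtain
$$
\frac12\frac d{dt}\|u\|_2^2=-\|u_x\|_2^2-(2k+1)u(X)^2+\int(\phi'^2+\sigma\phi')u^2\,dx.
$$
The coefficient $\phi'^2+\sigma\phi'$ vanishes for $|x|>L$. It equals $-\gamma+2\mu$ between $0$ and $X$, and $-\gamma$ elsewhere. Since $2\mu\le1$ and $|X|\le1/2$,
$$
2\mu\Big|\int_0^Xu^2\,dx\Big|\le|X|\big(2u(X)^2+2|X|\,\|u_x\|_2^2\big)\le u(X)^2+\tfrac12\|u_x\|_2^2.
$$
Hence $\frac d{dt}\|u\|_2^2\le-2\gamma\int_{-L}^Lu^2\,dx$.

By~\eqref{eqAronson}, $e^{\mu|x|}\rho(t_2)\in L_1\cap L_\infty$. The same is true of $e^{\mu|x|}W(t_2)$, because $W\le A$ for $x>0$ and $W\le B$ for $x<0$. We integrate in time and let $L\to\infty$. This yields
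$$
\|V(t)\|_1\le C\|e^{\mu|x|}V(t)\|_2\le Ce^{-\gamma t}.
$$

2. We have $W_x=\sigma(W+V)$ and $W(X)=kh$. Solving this equation on each side of $X$, we find that
$$
\|W-khe^{-|x-X|}\|_1\le\|V\|_1.
$$
Thus $\rho=V+(k+1)W$ differs from a multiple of $\bar\rho_X$ by at most $(k+2)\|V\|_1$ in $L_1$. Comparing the masses, we obtain
$$
\|\rho-\bar\rho_X\|_1\le2(k+2)\|V\|_1\le Ce^{-\gamma t}.
$$

3. By~\eqref{eqq}, $|n|\le Ce^{-\gamma t}$. Since $Y\to0$, it follows from \eqref{eqY} and~\eqref{eqv} that
$$
|X(t)|\le\frac{|n(t)|}{h_0}+C\int_t^\infty|n||v|\,ds\le Ce^{-\gamma t}.
$$
Finally, $\|\bar\rho_X-\bar\rho_0\|_1\le|X|$, which completes the proof.\qed

\appendix

\section{Optimality of the rate}\label{secOpt}

\begin{lemma}
For every $k>0$, the initial density $\rho_0=e^{-2|x|}$ satisfies the hypotheses of Theorems~\ref{tUniq} and~\ref{tRate} with $\mu=1/2$. The corresponding solution satisfies
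$$
\|\rho(t)-\bar\rho_a\|_1\ge ct^{-3/2}e^{-t/4}\qquad\text{for all }a\in\R\text{ and }t\ge1.
$$
\end{lemma}

\begin{proof}
By the argument in Remark~\ref{remUni}, $S_0$ has only one critical point, and it is nondegenerate. The function $S_0$ is log-concave as a convolution of log-concave functions. Hence $|S_0'|/S_0$ is nondecreasing in $|x|$, and $\rho_0$ is transverse. Condition~\ref{condTail} holds with $\beta=1$.

By uniqueness, the solution is even, so $X\equiv0$. We have $V(\cdot,0)=\rho_0/(k+2)>0$. Testing~\eqref{eqPV} with $\min(V,0)$ shows that $V\ge0$. For $x>0$, the function $V$ solves $V_t=V_{xx}+V_x$. It therefore dominates the solution with zero Dirichlet condition:
$$
V(x,t)\ge e^{-x/2-t/4}\int_0^\infty\big(G_t(x-z)-G_t(x+z)\big)e^{z/2}V(z,0)\,dz.
$$
For $x,z\in[1,2]$ and $t\ge1$, the difference of the kernels is at least $ct^{-3/2}$. Hence $\|V(t)\|_1\ge ct^{-3/2}e^{-t/4}$.

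On the other hand, the maps $\rho\mapsto A$ and $\rho\mapsto B$ are bounded on $L_1$, and $V=0$ for every cluster. Therefore $\|V(t)\|_1\le C\|\rho(t)-\bar\rho_a\|_1$ for all $a$, and the lemma follows.
\end{proof}

\end{document}
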